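\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Pb}{\mathbb P}
\newcommand{\Pt}{\widetilde{\mathbb P}}
\newcommand{\Pz}{\widetilde{\mathbb P}_{0^+}}
\newcommand{\n}{\mathbf n}
\newcommand{\nul}{\mathbf o}
\newcommand{\un}{\mathbf 1}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\Cc}{\mathcal C}
\newcommand{\Lip}{\mathcal L}
\newcommand{\de}{\mathrm d}
\newcommand{\ccr}{c_{crit}}

\title{\bf Langevin process at a partially elastic boundary:\\ a short proof for the subcritical regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle driven by white noise bounces on a wall and keeps a fraction $c$ of its speed each time. If $0<c<\exp(-\pi/\sqrt3)$, it comes to rest on the wall in finite time. Jacob proved that the motion has a unique recurrent extension leaving the rest state continuously, and that this extension is the only weak solution of the equation of motion. We give a short proof of both theorems. One moment estimate and the renewal theorem show that the killed process, started near the rest state and normalized, converges to an excursion measure. Both uniqueness statements follow from this limit by the Markov property at deterministic times.
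\end{abstract}

\noindent{\bf Key words.} Langevin process, second order reflection, excursion measure, weak uniqueness, $h$-transform, renewal theorem.

\medskip
\noindent{\bf A.M.S. classification.} 60J50, 60H10, 60K05.

\section{Introduction}

Push a particle along a line with a white noise. Its velocity is a Brownian motion, its position is known as the Langevin process, and the pair is a Markov process named after Kolmogorov. Now place a wall at $0$, which sends the particle back with $c$ times the speed it arrived with. The motion on $[0,\infty)$ obeys the second order reflection equations
\[
(SOR)\qquad X_t=X_0+\int_0^t\dot X_s\,\de s,\qquad
\dot X_t=\dot X_0+B_t-(1+c)\sum_{0<s\le t}\dot X_{s-}\un_{\{X_s=0\}},
\]
where $B$ is a Brownian motion. Away from the rest state $o=(0,0)$ they can be solved path by path. At $o$ this breaks down, and for smooth deterministic forces uniqueness can fail \cite{Ballard}.

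For white noise, Bertoin \cite{B1,B2} settled the case $c=0$. Jacob \cite{J1} settled the case $c\ge\ccr:=\exp(-\pi/\sqrt3)$, in which $o$ is never reached from elsewhere. Throughout this paper $0<c<\ccr$, and the particle reaches $o$ in finite time. Jacob \cite{J2} proved that the process killed at that time has a unique recurrent extension leaving $o$ continuously, and that this extension is the unique weak solution of $(SOR)$. These are Theorems~\ref{th1} and~\ref{th2} below. The associated Fokker--Planck equation is studied in \cite{HJV}.

The proof in \cite{J2} is the only one we know of. It uses Goldie's implicit renewal theorem and Gor'kov's hitting density, and it adapts the long main proof of \cite{J1}. Its two uniqueness arguments must exclude excursions that leave $o$ without bouncing at once. For this they call on Bertoin's theory of the case $c=0$, once directly and once after two time changes of the equation.

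We use none of these tools. Besides textbook stochastic calculus, we quote only McKean's results on the free process \cite{McKean} and the classical renewal theorem. Two observations make this possible. First, a single estimate (Lemma~\ref{key}) controls the path before its first bounce faster than a given speed. It yields the construction of the excursion measure, its integrability, and the convergence of whole excursions. Second, this convergence holds as the starting point approaches $o$ from any direction. So there is no need to know how an excursion begins: we restart it a moment after its birth, and the limit identifies its law.

Several ingredients are borrowed. The random walk of bounce speeds, the $h$-transform, and the idea of cutting excursions at their first fast bounce come from \cite{J2}, which follows Rivero \cite{Rivero}. Building a process from its stationary overshoots is the method of \cite{CC,BS,J1}; see also \cite{DDK}, and \cite{BB} for the passage to an excursion measure. Uniqueness at a singular point is derived from a loss of memory of the starting point in \cite{CK}, and in the last step of \cite{J2}. Approaching the start of an excursion along a time grid is a classical device for last exit decompositions \cite{GS}. Recovering a process from its long excursions is also standard \cite{LS}.

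Section~\ref{s2} fixes notation and studies the path up to its first bounce. Section~\ref{s3} proves the main estimate and starts the conditioned process from $o$. Section~\ref{s4} states and proves the two theorems. One limit formula is stated too broadly in \cite{J2}. We prove it under three regularity conditions, and show in Section~\ref{s41} that none of them can be dropped.

\section{Preliminaries}\label{s2}

As in \cite{J2}, a measure and its integral share one symbol, and $P(f,A)=P(f\un_A)$. Let $D=(\{0\}\times(0,\infty))\cup((0,\infty)\times\R)$, and put $|z|=x^{1/3}\vee|u|$ for $z=(x,u)$. Limits $z\to o$ are taken in $D$. Let $\Cc$ be the space of c\`adl\`ag paths $(x,\dot x)$ in $D\cup\{o\}$ with $x(t)=x(0)+\int_0^t\dot x$. It is Polish for the topology given by $x(0)$ and the Skorohod topology on $\dot x$.

We write $Z=(X,\dot X)$ for the canonical process, $(\F_t)$ for its right-continuous filtration and $\theta_t$ for the shifts. The lifetime is $\zeta=\inf\{t>0:Z_t=o\}$. A path is \emph{killed} if it stays at $o$ from time $\zeta$ on, and $\nul$ is the constant path $o$. We measure the size of the path up to time $t$ by
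\[
M_t=\sqrt t\vee\sup_{s\le t}|\dot X_s|.
\]

Bounces can accumulate only at $o$. From $z\in D$, the equations $(SOR)$ therefore have a pathwise unique solution up to time $\zeta$, built one bounce at a time. Let $\Pb_z$ be the law of this solution killed at $\zeta$, and let $\Pb_v=\Pb_{(0,v)}$. These laws are strong Markov. Put $\zeta_0=0$, let $\zeta_1<\zeta_2<\cdots$ be the positive bounce times, and let $V_n=\dot X_{\zeta_n}$. The path on $[\zeta_n,\zeta_{n+1}]$ is called an \emph{arch}. The scaling $(a^3X_{t/a^2},a\dot X_{t/a^2})_{t\ge0}$ sends $\Pb_{(x,u)}$ to $\Pb_{(a^3x,au)}$. So the arches after $\zeta_1$, rescaled to unit initial speed, are i.i.d., and $(\ln V_n)_{n\ge1}$ is a random walk.

We quote two classical results.

\medskip\noindent{\bf (A)} (McKean \cite{McKean}.) The free Kolmogorov process started in $D$ almost surely never visits $o$. Under $\Pb_1$, the pair $(\zeta_1,V_1/c)$ has density
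\[
\frac{3v}{\pi\sqrt2\,s^2}\,e^{-2(v^2-v+1)/s}\int_0^{4v/s}e^{-3y/2}\frac{\de y}{\sqrt{\pi y}},\qquad s,v>0,
\]
and $V_1/c$ has density $\frac3{2\pi}v^{3/2}/(1+v^3)$.

\medskip\noindent{\bf (B)} (Renewal theory; \cite[XI.9]{Feller}, \cite[VII.1, VIII.2]{Asmussen}.) Let a random walk have steps with a density and a mean in $(0,\infty)$. Its expected number of visits to an interval of length one is bounded, uniformly in the interval and the starting point. Its overshoot above a level $y$ converges in total variation as $y\to\infty$, to a law on $(0,\infty)$.

\medskip
The joint density in (A) is at most a constant times $v^{3/2}s^{-5/2}e^{-v^2/s}$, so
\begin{equation}\label{tail}
\Pb_1(\zeta_1>t)=O(t^{-1/4}).
\end{equation}
A beta integral gives
\[
\varphi(p):=\Pb_1(V_1^p)=\frac{c^p}{2\cos(\pi(p+1)/3)},\qquad 0\le p<1/2.
\]
This function is strictly convex and tends to infinity at $1/2$. It satisfies $\varphi(0)=1$ and $\varphi'(0)=\ln(c/\ccr)<0$. Hence there is a unique $k\in(0,1/4)$ with $\varphi(2k)=1$, and we have $\varphi(k)<1$ and $0<\varphi'(2k)<\infty$. Define
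\[
H(z)=\Pb_z(V_1^{2k}),\qquad\text{so that}\qquad H(0,v)=v^{2k}.
\]
We fix $\gamma\in(2k,1/2)$ and put $\delta=\gamma-2k$. The letter $C$ denotes finite constants that depend only on $c$ and $\gamma$.

\begin{lemma}\label{arch}
For all $z\in D$, we have $\Pb_z(M_{\zeta_1}^\gamma)\le C|z|^\gamma$ and $C^{-1}|z|^{2k}\le H(z)\le C|z|^{2k}$.
\end{lemma}

\begin{proof}
By scaling, assume $|z|=1$. Realize all first arches with one Brownian motion, through $\xi^z_t=x+ut+\int_0^tB_s\,\de s$. The first positive zero of $\xi^z$ is nondecreasing in $x$ and in $u$. The event $\{\zeta_1>1,X_1\ge1,\dot X_1\ge1\}$ has some probability $q>0$ under $\Pb_1$. The Markov property then gives
\[
\Pb_z(\zeta_1>t)\le\Pb_{(1,1)}(\zeta_1>t)\le q^{-1}\Pb_1(\zeta_1>t).
\]
So $\Pb_z(\zeta_1^{\gamma/2})\le C$ by \eqref{tail}. On $[0,\zeta_1]$ we have $|\dot X|\le1+|B|$, and the Burkholder--Davis--Gundy inequality yields the first bound. The upper bound on $H$ follows because $V_1\le M_{\zeta_1}$.

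For the lower bound, let $z_n\in D$ satisfy $|z_n|=1$ and $z_n\to z$. If $z\in D$, then by (A) $\xi^z$ has a nonzero slope at its first positive zero, so $V_1(z_n)\to V_1(z)>0$ almost surely. Otherwise $z=(0,-1)$, and $V_1(z_n)\to c$. In both cases $\liminf H(z_n)>0$ by Fatou's lemma. Compactness finishes the proof.
\end{proof}

Let $R_n=M_{\zeta_1}\circ\theta_{\zeta_n}$ be the size of the arch that starts at $\zeta_n$. The lemma gives $\Pb_z(R_n^k)=O(\varphi(k)^n)$, so $\sum R_n^k<\infty$ almost surely. Thus $\zeta=\sup\zeta_n$ is finite and $Z_{\zeta-}=o$.

Finally we choose a metric. For $\omega=(x,\dot x)$ put $\hat\omega(t)=e^{-t}\arctan\dot x(t)$, and let
\[
d(\omega,\omega')=|x(0)-x'(0)|+\big|e^{-\zeta(\omega)}-e^{-\zeta(\omega')}\big|
+\inf_\lambda\big(\|\lambda-\mathrm{id}\|_\infty+\|\hat\omega\circ\lambda-\hat\omega'\|_\infty\big),
\]
where $\lambda$ ranges over the increasing homeomorphisms of $[0,\infty)$. Convergence for $d$ means convergence in $\Cc$ together with convergence of the lifetimes. The metric is separable and has the same Borel sets. Let $\Lip$ be the class of bounded $d$-Lipschitz functionals.

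Take a killed path $\omega$, possibly with $\zeta=\infty$, and a finite $t\le\zeta$. Let $\lambda$ map $[0,\eta]$ linearly onto $[0,t+\eta]$ and be a translation afterwards. Letting $\eta\to0$ shows that $d(\omega,\theta_t\omega)\le tM_t+4t+2M_t$. Hence, for $F\in\Lip$,
\begin{equation}\label{shift}
|F-F\circ\theta_t|\le C_F\,(1\wedge M_t).
\end{equation}

\section{The process conditioned to avoid $(0,0)$}\label{s3}

\subsection{The $h$-transform and the main estimate}

Since $\varphi(2k)=1$, the sequence $(V_n^{2k})_{n\ge1}$ is a martingale of mean $H(z)$ under $\Pb_z$. Let $\Pt_z$ be the law with density $V_n^{2k}/H(z)$ with respect to $\Pb_z$ on $\F_{\zeta_n}$, for every $n\ge1$. It is obtained by tilting each arch separately, so the rescaled arches after $\zeta_1$ are still i.i.d. The steps of $\ln V_n$ now have a density and mean $\varphi'(2k)$, so (B) applies. In particular $V_n\to\infty$ and $\zeta_n\to\infty$.

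Let $T$ be a stopping time and let $f\ge0$ be $\F_T$-measurable. On $\{T<\zeta_n\}$ we have $\Pb_z(V_n^{2k}\mid\F_T)=H(Z_T)$. Letting $n\to\infty$ gives
\begin{equation}\label{h}
\Pb_z(f,\,T<\zeta)=H(z)\,\Pt_z\big(fH(Z_T)^{-1},\,T<\infty\big).
\end{equation}
So $\Pt_z$ is the $h$-transform that defines the conditioned process in \cite{J2}.

For $a>0$, let
\[
\tau_a=\inf\{t\ge0:X_t=0,\ \dot X_t>a\},\qquad \Theta_a=\theta_{\tau_a\wedge\zeta}.
\]
The map $\Theta_a$ erases the path before its first bounce faster than $a$. It returns $\nul$ if there is no such bounce.

\begin{lemma}\label{key}
If $z\in D$ and $|z|\le a$, then
\[
\Pb_z\big(M_{\tau_a\wedge\zeta}^\gamma\big)\le C\,H(z)\,a^\delta
\qquad\text{and}\qquad
\Pt_z\big(M_{\tau_a}^\delta\big)\le C\,a^\delta .
\]
\end{lemma}

\begin{proof}
The interval $[0,\tau_a\wedge\zeta)$ is covered by the first arch and by arches of initial speed at most $a$. Since $t\mapsto t^{\gamma/2}$ is subadditive,
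\[
M_{\tau_a\wedge\zeta}^\gamma\le R_0^\gamma+\sum_{n\ge1}R_n^\gamma\un_{\{V_n\le a\}}.
\]
By Lemma~\ref{arch}, $\Pb_z(R_0^\gamma)\le C|z|^\gamma\le CH(z)a^\delta$, and the mean of the sum is at most
\[
C\sum_{n\ge1}\Pb_z(V_n^\gamma,\,V_n\le a)=CH(z)\sum_{n\ge1}\Pt_z(V_n^\delta,\,V_n\le a).
\]
Split according to the interval $(ae^{-j-1},ae^{-j}]$ that contains $V_n$. By (B), the last series is at most $C\sum_{j\ge0}(ae^{-j})^\delta$. This proves the first bound. The second follows from \eqref{h} at $T=\tau_a$, because $H(Z_{\tau_a})\le M_{\tau_a}^{2k}$.
\end{proof}

\subsection{Starting from $(0,0)$}

By Lemma~\ref{arch}, $\Pt_z(V_1^\delta)=\Pb_z(V_1^\gamma)/H(z)\le C|z|^\delta$, so $V_1\to0$ in probability as $z\to o$. By (B), for each $a>0$ there is then a law $m_a$ on $(a,\infty)$ such that
\begin{equation}\label{over}
\Pt_z(\dot X_{\tau_a}\in\cdot\,)\longrightarrow m_a\quad\text{in total variation, as }z\to o.
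\end{equation}

\begin{proposition}\label{entrance}
As $z\to o$, the law $\Pt_z$ converges weakly to a law $\Pz$. Under $\Pz$ we have $Z_0=o$, $\zeta=\infty$, $0<\tau_a<\infty$, and $\tau_a\to0$ as $a\to0$. Moreover $\dot X_{\tau_a}$ has law $m_a$, and given the path up to $\tau_a$, the path $\Theta_aZ$ has law $\Pt_{\dot X_{\tau_a}}$.
\end{proposition}

\begin{proof}
By \eqref{over}, the law of $\Theta_aZ$ under $\Pt_z$ converges in total variation to $Q_a=\int m_a(\de v)\Pt_v$. For $a\le b$ we have $\Theta_b\Theta_a=\Theta_b$ and $M_{\tau_b}\circ\Theta_a\le M_{\tau_b}$. Passing to the limit, we find that $\Theta_b$ sends $Q_a$ to $Q_b$, and that $Q_a(M_{\tau_b}^\delta)\le Cb^\delta$ by Lemma~\ref{key}.

Kolmogorov's extension theorem provides paths $Z^j$ of law $Q_{1/j}$, $j\ge1$, with $Z^j=\Theta_{1/j}Z^i$ for $i\ge j$. Define the increasing limits
\[
t_j=\lim_{i\to\infty}\tau_{1/j}(Z^i),\qquad \mu_j=\lim_{i\to\infty}M_{\tau_{1/j}}(Z^i).
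\]
The mean of $\mu_j^\delta$ is at most $Cj^{-\delta}$, so the $\mu_j$ are finite and decrease to $0$ almost surely. In particular $t_j\le\mu_j^2\to0$. Also $t_j>0$, since the initial speed of $Z^i$ is at most $\mu_i$, which is less than $1/j$ for large $i$.

The formula $Z_{t_j+t}=Z^j_t$ now defines $Z$ consistently on $(0,\infty)$. We have $X_{t_j}=0$ and $|\dot X|\le\mu_j$ on $(0,t_j]$. So setting $Z_0=o$ gives a path in $\Cc$, with $\tau_{1/j}=t_j$. Call its law $\Pz$. The two statements at time $\tau_a$ hold for each $Z^j$ with $1/j<a$, hence for $Z$.

Finally let $F\in\Lip$. By \eqref{shift} and Lemma~\ref{key}, $|\Pt_z(F)-\Pt_z(F\circ\Theta_a)|\le CC_Fa^\delta$ for $|z|\le a$. As $z\to o$, $\Pt_z(F\circ\Theta_a)$ tends to $Q_a(F)=\Pz(F\circ\Theta_a)$. This in turn tends to $\Pz(F)$ as $a\to0$, by \eqref{shift}.
\end{proof}

\section{The resurrected process}\label{s4}

\subsection{Excursion measures and the two theorems}\label{s41}

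An \emph{excursion} is a killed path with $\zeta>0$. A nonzero measure $\n$ on excursions is an \emph{excursion measure compatible with} $(\Pb_z)$ if $\n(1-e^{-\zeta})<\infty$ and
\begin{equation}\label{markov}
\n(F\circ\theta_t,\,A\cap\{t<\zeta\})=\n\big(\Pb_{Z_t}(F),\,A\cap\{t<\zeta\}\big)
\end{equation}
for all $t>0$, $A\in\F_t$ and measurable $F\ge0$. Call a measurable functional \emph{regular} if it is bounded, vanishes on a $d$-neighborhood of $\nul$, and is $d$-continuous at $\n$-almost every path.

\begin{theorem}[Jacob]\label{th1}
Up to a constant factor, exactly one excursion measure $\n$ compatible with $(\Pb_z)$ satisfies $\n(Z_0\ne o)=0$. It can be normalized so that
\begin{equation}\label{life}
\n(\zeta>s)=C_1s^{-k},\qquad
C_1=\frac{\Pb_1\big(\zeta^k-(\zeta-\zeta_1)^k\big)}{k\,\Pb_1\big(V_1^{2k}\ln V_1^2\big)}\in(0,\infty).
\end{equation}
Each of the next two formulas then holds and determines $\n$. For every stopping time $T$ and every $\F_T$-measurable $f\ge0$, with the convention $H(o)^{-1}=\infty$,
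\begin{equation}\label{f1}
\n(f,\,\zeta>T)=\Pz\big(fH(Z_T)^{-1},\,T<\infty\big).
\end{equation}
For every regular functional $\Phi$, in particular every regular $\Phi=f\un_{\{\zeta>T\}}$,
\begin{equation}\label{f2}
\n(\Phi)=\lim_{z\to o}H(z)^{-1}\Pb_z(\Phi).
\end{equation}
\end{theorem}

Take a Poisson point process $(l_i,e_i)$ of intensity $\de l\otimes\n$, and put the excursions $e_i$ end to end in the order of the $l_i\ge0$. Let $\Pb_0^r$ be the law of the resulting path. This is It\^o's construction of the recurrent extension \cite{Blumenthal}, called the \emph{resurrected process} in \cite{J2}. A \emph{solution} of $(SOR)$ is a pair $(Z,W)$ on a filtered probability space, where $W$ is a Brownian motion of the filtration, $Z$ is adapted with paths in $\Cc$, and the equations hold with $B=W$.

\begin{theorem}[Jacob]\label{th2}
Under $\Pb_0^r$, the jumps of $\dot X$ are summable on bounded intervals, and
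\[
W_t=\dot X_t+(1+c)\sum_{0<s\le t}\dot X_{s-}\un_{\{X_s=0\}}
\]
is an $(\F_t)$-Brownian motion. So $(Z,W)$ solves $(SOR)$ from $o$. Conversely, in every solution of $(SOR)$ from $o$, the process $Z$ has law $\Pb_0^r$.
\end{theorem}

Formula \eqref{f2} calls for a comment. By \eqref{life}, $f\un_{\{\zeta>s\}}$ is regular for every constant $s>0$ and every bounded continuous $f$. The same is true for $f=g(Z_s)$ with $g$ bounded and continuous, since almost no path bounces at a fixed time. Constant times are the case computed in \cite{J2}. The statement there allows all stopping times and all positive continuous $f$, and this cannot be taken literally. In each example below, one of the three regularity conditions fails, and so does \eqref{f2}.
\begin{itemize}
\item For $f=1$ and $T=1+\un_{\{Z_0=o\}}$, the two sides are $2^{-k}C_1$ and $C_1$.
\item For $f=1\wedge|Z_0|^k$ and $T=0$, they are $0$ and $\infty$.
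\item For $f=X_0\exp(X_1^4)$ and $T=1$, the left side is $0$, while $\Pb_z(\Phi)=\infty$ whenever $x>0$.
\end{itemize}

\subsection{The unique compatible excursion measure}

\subsubsection*{Construction}

Define a finite measure $\n_a$ as follows. Follow the path up to $\tau_a$ under the weighted measure $\dot X_{\tau_a}^{-2k}\,\Pz$, and then continue with $\Pb_{\dot X_{\tau_a}}$.

Let $T$ and $f$ be as in \eqref{f1}. The path up to $\tau_a$ decides whether $T\ge\tau_a$. If so, $T-\tau_a$ is a stopping time of the remaining path. Applying \eqref{h} to that path, and using Proposition~\ref{entrance}, we get
\begin{equation}\label{na}
\n_a(f,\,\tau_a\le T<\zeta)=\Pz\big(fH(Z_T)^{-1},\,\tau_a\le T<\infty\big).
\end{equation}
For $b>a$, this identity and the strong Markov property at $T=\tau_b$ show that $\n_b$ is the restriction of $\n_a$ to $\{\tau_b<\infty\}$. So $\n_a$ increases, as $a\downarrow0$, to a measure $\n$ whose restriction to $\{\tau_a<\infty\}$ is $\n_a$. For $\n$-almost every path we have $Z_0=o$, $0<\zeta<\infty$, and $\tau_a\to0$ as $a\to0$.

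Property \eqref{markov} holds on $\{\tau_a\le t\}$ by the Markov property of the laws $\Pb_v$. Letting $a\to0$, it holds in general. In the same way, \eqref{na} gives \eqref{f1} on $\{T>0\}$. On $\{T=0\}$, let $a\to0$ in the identity $\n_a(f,T=0)=\Pz(f\dot X_{\tau_a}^{-2k},T=0)$. The sets $A\cap\{\zeta>s\}$, with $s>0$ and $A\in\F_s$, form a generating $\pi$-system on excursions, so \eqref{f1} determines $\n$.

\subsubsection*{The limit formula and the lifetime}

Let $G$ be bounded and measurable with $G(\nul)=0$. The function $g(v)=v^{-2k}\Pb_v(G)$ is bounded on $(a,\infty)$. So \eqref{h} and \eqref{over} give
\begin{equation}\label{late}
H(z)^{-1}\Pb_z(G\circ\Theta_a)=\Pt_z\big(g(\dot X_{\tau_a})\big)\underset{z\to o}{\longrightarrow}m_a(g)=\n(G\circ\Theta_a).
\end{equation}
First take $G=1\wedge M_\zeta$. Then $G\circ\Theta_a\le G\le M_{\tau_1\wedge\zeta}^\gamma$, so by Lemma~\ref{key} the limit in \eqref{late} is bounded uniformly in $a$. Monotone convergence yields
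\begin{equation}\label{int}
\n(1\wedge M_\zeta)<\infty.
\end{equation}
In particular $\n(1-e^{-\zeta})<\infty$, and $\n$ is an excursion measure.

Next let $F\in\Lip$ with $F(\nul)=0$. By \eqref{shift} and Lemma~\ref{key},
\[
H(z)^{-1}\big|\Pb_z(F)-\Pb_z(F\circ\Theta_a)\big|\le CC_Fa^\delta\qquad\text{for }|z|\le a.
\]
By \eqref{shift} at $t=\zeta$, we have $|F\circ\Theta_a|\le C_F(1\wedge M_\zeta)$. So $\n(F\circ\Theta_a)\to\n(F)$ as $a\to0$, by \eqref{int} and dominated convergence. Together with \eqref{late}, this proves $H(z)^{-1}\Pb_z(F)\to\n(F)$.

Now let $\Phi$ be regular. Choose $w=1\wedge(d(\cdot,\nul)/r)$, with $r$ so small that $w\Phi=\Phi$. By the previous paragraph, the finite measures $H(z)^{-1}w\,\Pb_z$ converge weakly for $d$ to $w\,\n$. The portmanteau theorem gives \eqref{f2}, which clearly determines $\n$.

For all but countably many $s>0$, the indicator of $\{\zeta>s\}$ is regular. For these $s$, formula \eqref{f2} and scaling give
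\[
\n(\zeta>s)=\lim_{v\to0}v^{-2k}\Pb_v(\zeta>s)=s^{-k}\lim_{t\to\infty}t^k\Pb_1(\zeta>t).
\]
So the last limit $K$ exists, and $\n(\zeta>s)=Ks^{-k}$ for every $s$ by monotonicity. We have $0<K<\infty$ because $\n$ is a nonzero excursion measure.

It remains to identify $K$ with the constant $C_1$, which is Goldie's expression \cite{Goldie}. Under $\Pb_1$ we have $\zeta=\zeta_1+V_1^2\zeta'$, where $\zeta'$ is a copy of $\zeta$ independent of $V_1$. Hence, for $0<p<k$,
\[
\Pb_1\big(\zeta^p-(\zeta-\zeta_1)^p\big)=(1-\varphi(2p))\,\Pb_1(\zeta^p).
\]
Let $p\uparrow k$. On the left, the integrand is dominated by $1+\zeta_1^k$, which is integrable by \eqref{tail}. On the right, $1-\varphi(2p)\sim(k-p)\Pb_1(V_1^{2k}\ln V_1^2)$ and $\Pb_1(\zeta^p)\sim kK/(k-p)$. So $K=C_1$, and \eqref{life} is proved.

\subsubsection*{Uniqueness}

For $F\in\Lip$ and $s>0$, put $F_s(z)=\Pb_z(F\mid\zeta>s)$. By \eqref{life} and \eqref{f2},
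\begin{equation}\label{ratio}
F_s(z)\longrightarrow\n(F\mid\zeta>s)\qquad\text{as }z\to o.
\end{equation}
Let $\n'$ be any compatible excursion measure with $\n'(Z_0\ne o)=0$. Two applications of \eqref{markov} give
\[
\n'(F\circ\theta_t,\,\zeta>s+t)=\n'\big(F_s(Z_t)\,\Pb_{Z_t}(\zeta>s),\,\zeta>t\big)=\n'\big(F_s(Z_t),\,\zeta>s+t\big).
\]
Let $t\to0$. Then $Z_t\to o$, and $F\circ\theta_t\to F$ by \eqref{shift}. Since $\n'(\zeta>s)<\infty$, bounded convergence and \eqref{ratio} give
\[
\n'(F,\,\zeta>s)=\n(F\mid\zeta>s)\,\n'(\zeta>s).
\]
So $\n'$ is a multiple of $\n$ on each set $\{\zeta>s\}$. These sets are nested and have positive $\n$-measure, so the factor does not depend on $s$. This completes the proof of Theorem~\ref{th1}.\qed

\subsection{The unique weak solution of $(SOR)$}

\subsubsection*{Existence}

Let $Z$ be built from the point process $(l_i,e_i)$. By \eqref{int}, almost surely
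\begin{equation}\label{sum}
\sum_{l_i\le L}M_\zeta(e_i)<\infty\qquad\text{for every }L.
\end{equation}
So $Z$ lies in $\Cc$, and the only jumps of $\dot X$ are the bounces inside the excursions. Let $A_t\in[0,\infty]$ be the sum of these positive jumps over $(0,t]$. Then $W=\dot X-A$.

Fix $a>0$. Call \emph{late parts} the paths $\Theta_ae_i$ for which $\tau_a(e_i)<\infty$. They occur at a finite positive rate, so we may list them in order, with initial speeds $v_1,v_2,\dots$. Let $\G_a$ be generated by the $l_i$ and by all the excursions stopped at $\tau_a$. By the definition of $\n_a$, given $\G_a$ the late parts are independent with laws $\Pb_{v_1},\Pb_{v_2},\dots$. These are the laws obtained by driving $(SOR)$ with one Brownian motion and restarting from $(0,v_{j+1})$ at the $j$th visit to $o$. Hence the noises of the late parts, put end to end, form a Brownian motion $B^a$ independent of $\G_a$.

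Let $\ell_a(t)\le t$ be the time spent in late parts during $[0,t]$. The path $(Z_s)_{s\le t}$ uses $B^a$ only up to time $\ell_a(t)$, so it is a function of $\G_a$ and $(B^a_s)_{s\le t}$. Therefore
\begin{equation}\label{indep}
B^a_{t+r}-B^a_t\ \text{ is independent of }(Z_s)_{s\le t},\qquad r\ge0.
\end{equation}
Each completed late part ends with velocity zero. Adding up their equations gives
\[
\dot X_t\un_{\{t\text{ lies in a late part}\}}=B^a_{\ell_a(t)}+A^a_t+J^a_t .
\]
Here $A^a_t$ is the sum of the jumps up to time $t$ that are interior to late parts, and $J^a_t$ is the sum of the $v_j$ over the late parts begun by time $t$.

Let $a\to0$. Since $\tau_a(e_i)\to0$ for each $i$, the left side tends to $\dot X_t$, while $\ell_a(t)\to t$ and $A^a_t\uparrow A_t$. Also $J^a_t\to0$ by dominated convergence for series: the contribution of $e_i$ tends to $0$ and is at most $M_\zeta(e_i)$, so \eqref{sum} applies. Thus $B^a_{\ell_a(t)}\to W_t$ almost surely, in $[-\infty,\infty)$.

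Every $B^a$ is a Brownian motion, so $B^a_t-B^a_{\ell_a(t)}\to0$ in probability. Hence $B^a_t\to W_t$ in probability. It follows that $W_t$ is Gaussian, so $A_t<\infty$ almost surely. The process $W$ is then continuous and adapted. By \eqref{indep}, $W_{t+r}-W_t$ is centered Gaussian with variance $r$ and independent of $(Z_s)_{s\le t}$. So $W$ is an $(\F_t)$-Brownian motion.

\subsubsection*{Uniqueness}

Let $(Z,W)$ be any solution from $o$, with probability $P$ and filtration $(\G_t)$, which we may take right-continuous. Since $X\ge0$, the terms of the sum in $(SOR)$ are nonpositive, so $\dot X-W$ is nondecreasing. This has two consequences. First, $\dot X$ is a semimartingale with continuous martingale part $W$. By the occupation formula \cite[Ch.~IV]{Protter}, it spends zero time at $0$. Second, $\dot X\ge W$, so $Z$ avoids $o$ on arbitrarily long intervals.

The set $\{t:Z_t=o\}$ is closed, because $Z_{t-}=o$ forces $Z_t=o$. Its complement therefore splits into excursion intervals. Write $Y^t$ for the path $Z_{t+\cdot}$ frozen once it is at $o$. On $\{Z_t\ne o\}$, pathwise uniqueness away from $o$ shows that $Y^t$ has law $\Pb_{Z_t}$ given $\G_t$. Taking $t$ rational, we see that all excursions have a finite lifetime.

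Fix $s>0$ and call an excursion \emph{long} if its lifetime exceeds $s$. Let $e$ be the first long excursion and $g$ its starting time. For $h>0$, let $g_h$ be the first $t\in h\mathbb N$ with $\zeta(Y^t)>s$. Then $g<g_h<\infty$, and $g_h\le g+h$ as soon as $h<\zeta(e)-s$. So, as $h\to0$, we have $Z_{g_h}\to o$, and $F(Y^{g_h})\to F(e)$ for $F\in\Lip$ by \eqref{shift}.

For $t\in h\mathbb N$, let $E_t\in\G_t$ be the event that $Z$ visits $o$ during $[t',(t'+s)\wedge t]$ for every $t'\in h\mathbb N$ with $t'<t$. If $Z$ avoids $o$ on $[t,t+s]$, then truncating these intervals at $t$ changes nothing. Hence
\[
\{g_h=t\}=E_t\cap\{\zeta(Y^t)>s\}.
\]
Conditioning on $\G_t$ and summing over $t$, we obtain
\[
P\big(F(Y^{g_h})\big)=\sum_{t\in h\mathbb N}P\big(F_s(Z_t)\,\Pb_{Z_t}(\zeta>s),\,E_t\cap\{Z_t\ne o\}\big)=P\big(F_s(Z_{g_h})\big).
\]
Let $h\to0$ and use \eqref{ratio}. This shows that $e$ has law $\n(\,\cdot\mid\zeta>s)$.

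The end $S=g+\zeta(e)$ of this excursion is a stopping time. Conditionally on any event of $\G_S$ of positive probability, $(Z_{S+\cdot},W_{S+\cdot}-W_S)$ is again a solution from $o$. So the successive long excursions are i.i.d.\ with law $\n(\,\cdot\mid\zeta>s)$. The law of their concatenation $Z^{(s)}$ is thus the same for all solutions.

We have $Z^{(s)}_t=Z_{\psi_s(t)}$, where $\psi_s$ is the right-continuous inverse of the time spent in long excursions. Since $Z$ spends no time at $o$, we have $\psi_s(t)\downarrow t$ as $s\downarrow0$, and so $Z^{(s)}_t\to Z_t$. All solutions from $o$ therefore have the same law. By the existence part, that law is $\Pb_0^r$. This completes the proof of Theorem~\ref{th2}.\qed

\begin{thebibliography}{99}\small

\bibitem{Asmussen} S.~Asmussen. \emph{Applied Probability and Queues}, 2nd ed. Springer, 2003.

\bibitem{Ballard} P.~Ballard. The dynamics of discrete mechanical systems with perfect unilateral constraints. \emph{Arch. Ration. Mech. Anal.} 154 (2000), 199--274.

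\bibitem{BB} M.~Barczy and J.~Bertoin. Functional limit theorems for L\'evy processes satisfying Cram\'er's condition. arXiv:1104.4733.

\bibitem{B1} J.~Bertoin. Reflecting a Langevin process at an absorbing boundary. \emph{Ann. Probab.} 35 (2007), 2021--2037.

\bibitem{B2} J.~Bertoin. A second order SDE for the Langevin process reflected at a completely inelastic boundary. \emph{J. Eur. Math. Soc.} 10 (2008), 625--639.

\bibitem{BS} J.~Bertoin and M.~Savov. Some applications of duality for L\'evy processes in a half-line. \emph{Bull. Lond. Math. Soc.} 43 (2011), 97--110.

\bibitem{Blumenthal} R.~M. Blumenthal. On construction of Markov processes. \emph{Z. Wahrsch. Verw. Gebiete} 63 (1983), 433--444.

\bibitem{CC} M.~E. Caballero and L.~Chaumont. Weak convergence of positive self-similar Markov processes and overshoots of L\'evy processes. \emph{Ann. Probab.} 34 (2006), 1012--1034.

\bibitem{CK} C.~Costantini and T.~G. Kurtz. Existence and uniqueness of reflecting diffusions in cusps. arXiv:1710.06281.

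\bibitem{DDK} S.~Dereich, L.~D\"oring and A.~E. Kyprianou. Real self-similar processes started from the origin. arXiv:1501.00647.

\bibitem{Feller} W.~Feller. \emph{An Introduction to Probability Theory and Its Applications}, Vol.~II, 2nd ed. Wiley, 1971.

\bibitem{GS} R.~K. Getoor and M.~J. Sharpe. Last exit decompositions and distributions. \emph{Indiana Univ. Math. J.} 23 (1973), 377--404.

\bibitem{Goldie} C.~M. Goldie. Implicit renewal theory and tails of solutions of random equations. \emph{Ann. Appl. Probab.} 1 (1991), 126--166.

\bibitem{HJV} H.~J. Hwang, J.~Jang and J.~J.~L. Vel\'azquez. Nonuniqueness for the kinetic Fokker--Planck equation with inelastic boundary conditions. arXiv:1509.03366.

\bibitem{J1} E.~Jacob. A Langevin process reflected at a partially elastic boundary: I. \emph{Stochastic Process. Appl.} 122 (2012); arXiv:1004.1953.

\bibitem{J2} E.~Jacob. Langevin process reflected on a partially elastic boundary II. arXiv:1103.2845 (2011).

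\bibitem{LS} A.~Lambert and F.~Simatos. The weak convergence of regenerative processes using some excursion path decompositions. arXiv:1202.2878.

\bibitem{McKean} H.~P. McKean. A winding problem for a resonator driven by a white noise. \emph{J. Math. Kyoto Univ.} 2 (1963), 227--235.

\bibitem{Protter} P.~Protter. \emph{Stochastic Integration and Differential Equations}, 2nd ed. Springer, 2005.

\bibitem{Rivero} V.~Rivero. Recurrent extensions of self-similar Markov processes and Cram\'er's condition. \emph{Bernoulli} 11 (2005), 471--509.

\end{thebibliography}
\end{document}
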